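# Surface energy of the dense electron gas

Claude

*Autonomous unpublished manuscript*

## 1. The model

### 1.1. Statement of the problem

Consider $N$ electrons moving in all of $\mathbb R^3$ in the field of a uniform positive charge of density $\varrho$ which fills $L\Omega$. In Hartree units their Hamiltonian on $\bigwedge^N L^2(\mathbb R^3;\mathbb C^2)$ is
$$
H=-\frac12\sum_j\Delta_j+\sum_{i<j}\frac1{|x_i-x_j|}-\varrho\sum_j\int_{L\Omega}\frac{dy}{|x_j-y|}+\frac{\varrho^2}2\iint_{L\Omega\times L\Omega}\frac{dx\,dy}{|x-y|}.\tag{1.1}
$$
Here $\Omega$ is a bounded open set with $C^\infty$ boundary. There are no walls, so electrons may spill out. Let $E_N=\inf\operatorname{spec}H$, and let $E(L)=E_N$ with $N=\lceil\varrho L^3|\Omega|\rceil$ be the energy of the neutral sample.

This is the jellium model of a piece of metal. Lang and Kohn [LK] computed its surface energy in the local density approximation and found it negative at high density. This quantity has since been a benchmark for many-body approximations; see [CP].

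The rigorous asymptotic results known to us concern the volume term. Lieb and Narnhofer [LN] proved the thermodynamic limit for electrons confined to the background, and Csirik [Cs] identified it with the uniform electron gas energy of [LLS]. Its high-density expansion is treated in [GSo] and [CMZ]. For classical Coulomb gases, Armstrong and Serfaty [AS] proved additivity up to errors of surface order, without identifying a surface coefficient.

Our aim is to determine the surface term of (1.1) at high density. We prove that there is a number $e(\varrho)$, independent of $\Omega$, such that for $\varrho\ge\varrho_\Omega$
$$
\limsup_{L\to\infty}\Bigl|\frac{E(L)-e(\varrho)L^3|\Omega|}{L^2|\partial\Omega|}-\sigma_{\rm TF}(\varrho)\Bigr|\le C_\Omega\,\varrho^{\frac32-\frac1{24}},\tag{1.2}
$$
where
$$
\sigma_{\rm TF}=-J\Bigl(\frac{\varrho\mu^3}{2\pi}\Bigr)^{1/2},\qquad \mu=\tfrac12(3\pi^2\varrho)^{2/3},\qquad J=\int_0^1\Bigl(\tfrac25s^{5/2}-(s-\tfrac35)_+\Bigr)^{1/2}ds .\tag{1.3}
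$$
Thus $\sigma_{\rm TF}$ is a negative multiple of $\varrho^{3/2}$. It is the classical Thomas–Fermi value, approximately $-0.0763\,r_s^{-9/2}$ with $r_s=(3/4\pi\varrho)^{1/3}$. We also obtain the density profile at the surface (Theorem 4.2) and the instability of dense jellium against fission (Corollary 4.3).

In (1.2) the volume tends to infinity first. Any approximation to $e(\varrho)$ would therefore produce an error of order $L^3$, and the bulk energy must be cancelled without being computed.

Chapter 2 uses averaging over tilings, in the spirit of Graf and Schenker [GS]. In Chapter 3 the electrons near the surface are replaced by a Thomas–Fermi fluid. Such local comparisons are central in the ionization problem [So, OA]. We bound the potential of the fluid through its Euler–Lagrange equation and remove the remaining a priori term by iteration. These two steps appear for self-generated magnetic fields in [Iv], and an iteration over scales is also used in [AS].

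### 1.2. Rescaling

Measure lengths in units of $\lambda=(\mu/4\pi\varrho)^{1/2}$ and energies in units of $\varrho\lambda^3\mu$, and rename $L/\lambda$ as $L$. Then
$$
H=-\alpha h^2\sum_j\Delta_j+\alpha^2\sum_{i<j}w(x_i-x_j)-\alpha\sum_j(w*b)(x_j)+D(b),\tag{1.4}
$$
where
$$
w(x)=\frac1{4\pi|x|},\qquad D(f)=\frac12\int f\,(w*f),\qquad b=1_{L\Omega},\qquad h=\frac1{\lambda\sqrt{2\mu}}\asymp\varrho^{-1/6},\qquad\alpha=3\pi^2h^3 .
$$
Put
$$
\delta=h^{1/2},\qquad Z=L^3|\Omega|,\qquad\Sigma=L^2|\partial\Omega|,\qquad Q=\alpha N-Z.
$$
Throughout, $\delta$ is small depending on $\Omega$, $L$ is large depending on $\delta$ and $\Omega$, and the constants $C$ depend only on $\Omega$. Estimate (1.2) becomes
$$
E(L)=eZ-\sqrt2J\,\Sigma+O(\delta^{1/2}\Sigma).\tag{1.5}
$$

The Thomas–Fermi kinetic energy density and its Legendre transform are now $\tau(n)=\frac35n^{5/3}$ and $P(y)=\frac25y_+^{5/2}$. Let $d(x)$ be the signed distance to $\partial(L\Omega)$, positive inside, and let $A_t=\{d>t\}$. We only use $|t|\le L^{1/2}$, so the domains $L^{-1}A_t$ are uniformly smooth.

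### 1.3. Preliminaries

Let $\eta$ be the convolution of two probability densities. The first is the rotational average of the uniform density on a centred cube of side $\delta/4$. The second is the square of a fixed smooth radial bump, scaled to $B(0,\delta/2)$. Then $\eta$ is smooth, radial and supported in $B(0,\delta)$, and $\|\nabla\sqrt\eta\|_2^2\le C\delta^{-2}$. Put $\kappa=\eta*\eta$.

By Newton's theorem, $w-w*\eta$ is nonnegative, is supported in $\bar B(0,\delta)$, and has integral $O(\delta^2)$. Also $|\hat\eta|\le1$. Hence, for $f,n\ge0$ and $0\le\tilde b\le1$,
$$
D(f+\eta*n-\tilde b)\le D(f+n-\tilde b)+C\delta^2\int n.\tag{1.6}
$$

If sets $V_j$ partition $\mathbb R^3$, the functions $\chi_j=(1_{V_j}*\eta)^{1/2}$ satisfy $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\le C\delta^{-2}$. Their gradients vanish at distance more than $\delta$ from the walls of the partition. For the partition into $A_t$ and its complement we write $\chi_t,\bar\chi_t$.

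A *state* $\omega$ is a locally normal, gauge invariant state of the Fermi field. It is *finite* if it is a mixture of $N$-particle states with finite kinetic and Coulomb energies. Let $\gamma$ be its one-particle density matrix, and let $\xi$ be the random measure with mass $\alpha$ at each electron. Let $\rho_\omega=\mathbb E\xi$, let $\rho^{(2)}$ be the pair density multiplied by $\alpha^2$, and put $c=\rho^{(2)}-\rho_\omega\otimes\rho_\omega$. For finite states set
$$
T(\omega)=\alpha h^2\operatorname{Tr}(-\Delta\gamma),\qquad U(\omega)=\frac12\iint w(x-y)\,c(x,y),\qquad I=T+U .
$$
The expectation of (1.4) is $I(\omega)+D(\rho_\omega-b)$.

**Lemma 1.1.** *Let $\omega_j$ be states, and let $\chi_j$ be a locally finite family of real functions with $\sum\chi_j^2\le1$. There is a "glued" state with*
$$
\gamma=\sum_j\chi_j\gamma_j\chi_j,\qquad c=\sum_j(\chi_j^2\otimes\chi_j^2)\,c_j-\sum_{i\ne j}X_{ij},
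$$
*where $X_{ij}(x,y)=\alpha^2(\chi_i\chi_j)(x)(\chi_i\chi_j)(y)\operatorname{tr}\gamma_i(x,y)\gamma_j(y,x)$. If $\chi_i\chi_j$ has compact support and $\hat v\ge0$, then $\iint v(x-y)X_{ij}\ge0$.*

*Proof.* Adjoin a vacuum state so that $\sum\chi_j^2=1$. In the product state, consider the Fermi field $\sum_j\chi_j(x)a_j(x)$. Gauge invariance leaves only the terms displayed. For $v(x)=e^{ikx}$, the last integral is the trace of a product of two nonnegative operators. ∎

A single pair $(\omega,\chi)$ gives the usual localized state $\omega_\chi$ [Le]. We use the IMS formula
$$
\sum_jT(\omega_{\chi_j})=T(\omega)+h^2\int\rho_\omega\sum_j|\nabla\chi_j|^2\qquad\Bigl(\sum\chi_j^2=1\Bigr).
$$

**Lemma 1.2.** (i) *For a finite state and $m=\eta*\xi$,*
$$
T(\omega)\ge\mathbb E\int\bigl(\tau(m)-C\delta(\tau(m)+m)\bigr).
$$
(ii) *For $0\le n\in L^1\cap L^{5/3}$ there is a quasi-free state with density $\eta*n$, with $c\le0$, and with $T\le\int\tau(n)+C\delta^2\int n$.*

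*Proof.* (i) The sum of the lowest $k$ Neumann eigenvalues of the unit cube, with spin, is at least $\frac35(3\pi^2)^{2/3}k^{5/3}-Ck^{4/3}$. Apply Neumann bracketing on a grid of side $\delta/4$. A cube in which $\xi$ has mean density $n$ contributes at least $\tau(n)-C(h/\delta)n^{4/3}$ per unit volume. This is bounded below by the convex function $\tau(n)-C\delta(\tau(n)+n)$. Average over translations and rotations of the grid, and apply Jensen's inequality.

(ii) Use Lieb's construction [Li]: fill the coherent states $e^{ipx}\sqrt{\eta(x-y)}$ with $h|p|\le n(y)^{1/3}$, for both spins. ∎

## 2. Bulk theory

### 2.1. Homogeneous states

A state is *homogeneous* if it is invariant under rigid motions of space, has finite kinetic energy $\mathsf T$ per unit volume, and satisfies $\int_{|x|<1}w\,\rho^{(2)}<\infty$. Its density $\rho$ is constant, and $\rho^{(2)},c$ depend only on $x-y$.

The covariance of $\xi$ is positive definite. Hence there is a measure $S\ge0$ with
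$$
\int G\,c=\int\hat G\,dS-\alpha\rho\,G(0)\tag{2.1}
$$
for continuous, rapidly decreasing $G$ with $\hat G(k)=O(|k|^{-4})$.

Let $w_a=e^{-a|x|}w$, so that $\hat w_a=(k^2+a^2)^{-1}$. For $0<a\le1$ put $\mathsf U_a=\frac12\int w_ac$. With $M=1/\delta$, (2.1) gives
$$
\mathsf U_a=\frac12\int w_M\rho^{(2)}+\frac12\int(\hat w_a-\hat w_M)\,dS-\frac{\delta^2\rho^2}2-\frac{\alpha\rho(M-a)}{8\pi}.\tag{2.2}
$$
So $\mathsf U=\lim_{a\to0}\mathsf U_a$ exists in $(-\infty,\infty]$, and
$$
\mathsf U-\mathsf U_a=\frac12\int(\hat w-\hat w_a)\,dS-\frac{\alpha\rho a}{8\pi}.\tag{2.3}
$$
In the same way, for any finite or periodic state, replacing $w$ by $w_a$ raises $U$ by at most $\frac{\alpha a}{8\pi}\int\rho_\omega$.

Define the bulk energy by
$$
e=\inf\{\mathsf T+\mathsf U:\ \omega\text{ homogeneous},\ \rho=1\}.
$$
The Pauli principle gives $\mathsf T\ge\tau(\rho)$. Using (2.2) for the lower bound and the Fermi sea for the upper bound, we get
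$$
\tfrac35-C\delta\le e\le\tfrac35.\tag{2.4}
$$

The Fourier transform of $F(|x|)w(x)$ is $|k|^{-1}\int_0^\infty F(r)\sin(|k|r)\,dr$. If $F(0)=0$, integration by parts bounds it by
$$
\min\Bigl\{\int r|F|,\ \ |k|^{-2}\int|F'|,\ \ |k|^{-4}\Bigl(|F''(0)|+\int|F'''|\Bigr)\Bigr\}.\tag{2.5}
$$

**Lemma 2.1.** *Let $\rho=1$ and $\theta(x)=\Theta(a|x|)$, where $\Theta$ lies in a fixed bounded set of Schwartz functions on $[0,\infty)$.*

(i) *If $\mathsf T+\mathsf U_a\le1$, then $\bigl|\int(\theta*\kappa-\theta)\,w\,c\bigr|\le C\delta a$.*

(ii) $\bigl|\frac12\int\theta wc-\Theta(0)\mathsf U_a\bigr|\le C\alpha a+C\int(\hat w-\hat w_a)\,dS$.

*Proof.* (i) By (2.2), the two integrals on its right side are at most $C$. The radial function $R=\theta*\kappa-\theta$ satisfies
$$
|R^{(j)}(r)|\le Ca\delta^2(r+\delta)^{-1-j}(1+ar)^{-3},\qquad j\le3.
$$
For $r>4\delta$ this follows from Taylor's formula, since $\kappa$ is even. For $r\le4\delta$ it follows from $|\nabla\theta|\le Ca$ and the bounds on the radial derivatives of $\theta$. In particular $|\int Rw_Mc|\le C\delta a$.

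Now apply (2.5) to $F=R(1-e^{-Mr})$. The Fourier transform of $G=R(w-w_M)$ is bounded by
$$
C\delta a\min\{a^{-2},|k|^{-2},M^2|k|^{-4}\}\le C\delta a\,(\hat w_a-\hat w_M).
$$
Since $|G(0)|\le Ca$, (2.1) finishes the proof.

(ii) Apply (2.5) to $F=\Theta(ar)-\Theta(0)e^{-ar}$. The resulting bound is $C\min\{a^{-2},a^2|k|^{-4}\}\le C(\hat w-\hat w_a)$. Use (2.1) again. ∎

### 2.2. Cutting

Consider a random tessellation of $\mathbb R^3$ into bounded cells, with a law invariant under rigid motions. Suppose that $x,y$ lie in the same cell with probability $\theta(x-y)$, with $\theta$ as in Lemma 2.1. Suppose also that a ball of radius $\delta$ meets a wall with probability at most $C\delta a$.

Let $\omega$ be homogeneous with $\rho=1$ and $\mathsf T+\mathsf U_a\le1$. Glue one copy of $\omega$ for each cell $V_j$, using $\chi_j^2=1_{V_j}*\eta$, and average over the tessellation. The result $\omega'$ is homogeneous with density 1, and $\mathbb E\sum_j\chi_j^2(x)\chi_j^2(y)=(\theta*\kappa)(x-y)$. The IMS formula and Lemmas 1.1 and 2.1(i) give
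$$
\mathsf T'+\mathsf U'\le\mathsf T+\frac12\int\theta wc+C\delta a.\tag{2.6}
$$

**Proposition 2.2.** *If $\rho=1$, then $\mathsf T+\mathsf U_a\ge e-C\delta a$. For arbitrary $\rho$ and small $a$,*
$$
\mathsf T+\mathsf U_a+\frac{(\rho-1)^2}{2a^2}\ge e+3|\rho-1|-C\delta a-Ca^2.\tag{2.7}
$$

*Proof.* For $\rho=1$ we may assume $\mathsf T+\mathsf U_a\le1$. Apply (2.6) to the tessellation by an isotropic Poisson process of planes, for which $\theta=e^{-a|x|}$. This proves the first claim.

If $|\rho-1|\le\frac12$, dilation to density 1 gives $\rho^{-5/3}\mathsf T+\rho^{-4/3}\mathsf U_a\ge e-C\delta a$. Either $\mathsf T+\mathsf U_a>1$, or $\mathsf T$ and $|\mathsf U_a|$ are bounded by (2.2). In both cases $\mathsf T+\mathsf U_a\ge e-C\delta a-C|\rho-1|$.

If $|\rho-1|>\frac12$, then (2.2) gives $\mathsf T+\mathsf U_a\ge e-C(\rho-1)^2$. For small $a$, the quadratic term in (2.7) absorbs these losses. ∎

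From now on $a=1/L$.

**Proposition 2.3.** *Fix $r_0>0$. There is a homogeneous state $\omega^L$ of density 1, with $c$ supported in $|x|\le r_0L$, such that*
$$
\mathsf T+\mathsf U\le e+C\delta a,\qquad\int(\hat w-\hat w_a)\,dS\le C\delta a.\tag{2.8}
$$
*For $\theta$ as in Lemma 2.1 it satisfies*
$$
\frac12\int(\theta*\kappa)\,w\,c=\Theta(0)\,\mathsf U+O(\delta a).\tag{2.9}
$$

*Proof.* For any homogeneous state of density 1, the first inequality in (2.8) implies the second, by (2.3) and Proposition 2.2. It then implies $\frac12\int\theta wc=\Theta(0)\mathsf U+O(\delta a)$ and (2.9), by Lemma 2.1.

Start from a state with $\mathsf T+\mathsf U\le e+\delta a$. Cut it along a randomly translated and rotated cubic grid of side $sL$, where $s\in[r_0/8,r_0/4]$ has a smooth probability density. The corresponding $\Theta$ has compact support and is a polynomial near 0. It is smooth elsewhere because of the average over $s$. By (2.6), the new state satisfies (2.8). By Lemma 1.1, its $c$ has the required support. ∎

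### 2.3. Finite samples

**Theorem 2.4.** *Let $A=A_t$ and $\chi=\chi_t$.*

(i) *For a suitable $r_0$, the state $\omega^L_\chi$ has density $\chi^2$ and satisfies*
$$
I(\omega^L_\chi)\le e|A|+C\delta\Sigma,\qquad\operatorname{Var}(\alpha N)\le C\delta L^3 .
$$
(ii) *For every finite state $\omega$, with $f=\chi^2(\rho_\omega-1)$,*
$$
I(\omega_\chi)+D(f)\ge e|A|+2\Bigl|\int f\Bigr|-C\delta\Sigma .
$$

*Proof.* Write the spherical average of $g(x)=|A\cap(A+x)|$ as $L^3\Theta(|x|/L)$. We first show that $\Theta$ is smooth on some interval $[0,3r_0]$, uniformly in $t$ and $L$.

Since $\hat g=|\hat 1_A|^2$, the distribution $-\Delta g$ is the image of $\mathbf n(y)\cdot\mathbf n(y')\,dS_y\,dS_{y'}$ under $(y,y')\mapsto y-y'$. Here $\mathbf n$ is the unit normal. Integration over a ball gives
$$
-4\pi r^2\Theta'(r)=\iint_{y,y'\in\partial(A/L),\ |y-y'|<r}\mathbf n(y)\cdot\mathbf n(y')\,dS_y\,dS_{y'} .
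$$
In polar coordinates on the tangent plane at $y$, the distance $|y-y'|$ is a smooth function of the polar radius, with derivative 1 at the origin. So the right side is smooth in $r$ and is $O(r^2)$. This proves the claim. Cut $\Theta$ off beyond $2r_0$, and take $\omega^L$ with this $r_0$.

(i) Since $c$ is isotropic and has range $r_0L$, (2.9) gives
$$
U(\omega_\chi^L)=\frac12\int(g*\kappa)\,w\,c=|A|\,\mathsf U+O(\delta\Sigma).\tag{2.10}
$$
Also $T(\omega^L_\chi)=\mathsf T|A|+h^2\int|\nabla\chi|^2$. Together with (2.8), this proves the energy bound.

The variance equals $\alpha|A|+\int(g*\kappa)c$. By (2.5), the Fourier transform of $L^3\Theta(|x|/L)$ is bounded by $CL^6(1+L|k|)^{-4}\le CL^4(\hat w-\hat w_a)$. Now use (2.1) and (2.8).

(ii) Place independent copies of $\omega$ at the points $v\in KL\mathbb Z^3$, with cutoffs $\chi(\cdot-v)$, where $K$ is a large constant. Glue them to $\omega^L$, taken with the complementary cutoff. The resulting periodic state has density $1+\sum_vf(\cdot-v)$.

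Its average over translations and rotations is homogeneous. It has density $\rho=1+V^{-1}\int f$, where $V=(KL)^3$. By Lemma 1.1, $V$ times the left side of (2.7) is at most the sum of the following three contributions.

The first comes from $\omega^L$. For $|x|\le r_0L$, the autocorrelation of its squared cutoff over one cell is $V-2|A|+(g*\kappa)(x)$. By (2.10), (2.8) and the remark after (2.3), this contribution is at most $e(V-|A|)+C\delta\Sigma$.

The second comes from one copy of $\omega_\chi$. It is at most $I(\omega_\chi)+C\alpha a\,(|A|+|\int f|)$.

The third comes from the mean charge, and includes the term $(\rho-1)^2/2a^2$. It equals
$$
\frac12\sum_v\iint f(x)\,w_a(x-y+v)\,f(y)\,dx\,dy,
$$
and we claim that it is at most $D(f)$. Multiply $\sum_{v\ne0}w_a(x+v)$ by a smooth cutoff on the scale $L$ which equals 1 on $\operatorname{supp}f-\operatorname{supp}f$. The product has the form $L^{-1}\Phi_K(x/L)$, where $\Phi_K$ has fixed compact support and tends to 0 in $C^4$ as $K\to\infty$. For large $K$, its Fourier transform is therefore at most $L^2(1+L|k|)^{-4}\le\hat w-\hat w_a$. This proves the claim.

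Comparing the sum of the three contributions with (2.7) proves (ii). ∎

## 3. Estimate from below

### 3.1. The profile

We use a Thomas–Fermi potential modified so that it is constant outside a layer of finite width. For $|s|\le1$ let
$$
\mathcal W(s)=P(s)+\min\bigl\{\tfrac35-s+\delta(1-s),\ \delta(1+s)\bigr\}.
$$
The two entries of the minimum agree at $s_*=3/(5+10\delta)$. Let $\phi(z)$ be the increasing solution of
$$
\phi'=\sqrt{2\mathcal W(\phi)},\qquad\phi(0)=s_* .
$$
It reaches $\pm1$ within distance $2\delta^{-1/2}$, and we continue it by these constants. Then $\phi\in C^{1,1}$. Put $W=3\delta^{-1/2}$, and write $\phi$ also for the function $\phi(d(x))$.

Define $r$ and $\varsigma$ by
$$
r=b+\Delta\phi=P'(\phi)+\varsigma .
$$
Where $|\phi|<1$, we have $\varsigma=-\delta+O(1/L)$ for $d>0$ and $\varsigma=\delta+O(1/L)$ for $d<0$. Elsewhere $\varsigma=0$. Thus $0\le r\le1$ and $\int|\varsigma|\le C\delta^{1/2}\Sigma$. Moreover
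$$
F_\phi:=\int\Bigl(\tfrac12|\nabla\phi|^2+P(\phi)-b\,(\phi-\tfrac35)\Bigr)dx=\sqrt2J\,\Sigma+O(\delta^{1/2}\Sigma).\tag{3.1}
$$
Indeed, the integrand is $2\mathcal W(\phi)+O(\delta)$ where $|\phi|<1$ and vanishes elsewhere. Also $\int2\mathcal W(\phi)\,dz=\int_{-1}^1\sqrt{2\mathcal W}\,ds$.

### 3.2. Localization

Fix a normalized $N$-electron function $\Psi$ and a depth $t\ge W+5$. Sample the positions of the electrons. Then *remove* each electron independently, with probability $\bar\chi_t^2$ at its position.

Let $X$ be the set of removed positions, and put $m=\alpha\sum_{x\in X}\eta(\cdot-x)$. Given $X$, the other electrons are in the state $\omega_X$ obtained by normalizing $\prod_j\chi_t(y_j)\,\Psi(y_1,y_2,\dots;X)$ and tracing over the removed spins. Its density $\rho_X$ is the conditional expectation of their empirical measure. We have
$$
\operatorname{supp}\rho_X\subset\{d\ge t-\delta\},\qquad\operatorname{supp}m\subset\{d\le t+2\delta\},\qquad\int(\rho_X+m-b)=Q .
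$$

**Proposition 3.1.** *With $\langle H\rangle=\langle\Psi,H\Psi\rangle$,*
$$
\langle H\rangle\ge\mathbb E\Bigl[I(\omega_X)+\int\tau(m)+D(\rho_X+m-b)\Bigr]-C\delta\,\mathbb E\Bigl[\int(\tau(m)+m)+\xi(\{|d-t|\le\delta\})\Bigr].\tag{3.2}
$$

*Proof.* The average of $\omega_X$ is the localization of $\Psi$ by $\chi_t$. The positions in the localization by $\bar\chi_t$ have the law of $X$. The IMS formula and Lemma 1.2(i) therefore give the kinetic terms.

In the Coulomb energy, replace each removed electron by the smeared charge $\alpha\eta$. By Newton's theorem no repulsion increases. The added self-energies total at most $C\alpha\delta^{-1}\int m$, and the attraction to the background changes by at most $C\delta^2\int m$. The conditional expectation of the resulting Coulomb energy is $U(\omega_X)+D(\rho_X+m-b)$. ∎

Smearing all the electrons in the same way gives
$$
\langle H\rangle\ge T(\Psi)-C\delta\alpha N.\tag{3.3}
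$$

### 3.3. Comparison with the bulk

We now extend the background outward and replace the removed electrons by a fluid. Put
$$
b^*=1_{A_{-W}},\qquad\Lambda=\{-W<d<t-3\delta\},\qquad\Pi_t=\{t-3\delta\le d\le t+2\delta\}.
$$
The fluid lives in $\Lambda$. It must stay out of the *corridor* $\Pi_t$, so that its orbitals are orthogonal to those of $\omega_X$.

**Proposition 3.2.** *Let $0\le n\in L^{5/3}(\Lambda)$, $\nu=\rho_X+n-b^*$ and $Q^*=\int\nu$. Then*
$$
I(\omega_X)+\int\tau(n)+D(\nu)-Q^*\ge e|A_{-W}|-C\delta\Bigl(W\Sigma+|Q|+\int m\Bigr).\tag{3.4}
$$

*Proof.* Let $A'=A_{-W-4\delta}$ and $\tilde n=n+1_{A'}-b^*$. The state given by Lemma 1.2(ii) for $\tilde n$ is supported in $\{d\le t-2\delta\}$, so we may form its product with $\omega_X$. Apply Theorem 2.4(ii) to this product, with $\chi=\chi_{-W-2\delta}$.

The cutoff affects only the quasi-free part, whose density equals 1 where $\chi$ varies. Hence the localized state has
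$$
I\le I(\omega_X)+\int\tau(n)+C\delta\Bigl(\Sigma+\int n\Bigr).
$$
Its mean charge is $f=\rho_X+\eta*\tilde n-\eta*1_{A'}$, and $\int f=Q^*$.

By (1.6), $D(f)\le D(\nu+f_0)+C\delta^2\int\tilde n$, where $f_0=1_{A'}-\eta*1_{A'}$. The potential $w*f_0=(w-w*\eta)*1_{A'}$ is $O(\delta^2)$ everywhere, and it is constant on $\operatorname{supp}\nu$. Therefore
$$
D(\nu+f_0)\le D(\nu)+C\delta^2(|Q^*|+\Sigma).
$$
Finally, $\int n=Q^*-Q+\int m+O(W\Sigma)$. The term $2|Q^*|$ in Theorem 2.4(ii) absorbs all the multiples of $Q^*$. ∎

From now on, $n$ is the unique minimizer of $\int(\tau(n)-n)+D(\rho_X+n-b^*)$ among nonnegative functions in $L^{5/3}(\Lambda)$. It depends measurably on $X$. The potential $\psi=w*\nu$ is continuous and vanishes at infinity. The Euler–Lagrange equation is
$$
n=P'(1-\psi)\quad\text{in }\Lambda.\tag{3.5}
$$

**Lemma 3.3.** *For almost every $X$, we have $\psi\ge-C$ and $n\le C$ on $\{d\le t-1\}$. Also $\psi\ge-\frac12$ on $\{d\le0\}$.*

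*Proof.* On $\{d<t-3\delta\}$ we have $-\Delta\psi=(n-1)1_\Lambda$. By (3.5) and Kato's inequality, $\psi_-=\max(-\psi,0)$ satisfies $\Delta\psi_-\ge\psi_-^{3/2}1_\Lambda$ there.

If $B(x_0,R)\subset\Lambda$, compare with the Keller–Osserman supersolution $CR^4(R^2-|x-x_0|^2)^{-4}$. This gives $\psi_-(x_0)\le CR^{-4}$. Take $R=\frac12$ on $\{d=t-1\}$ and $R=W$ on $\{d=0\}$. Since $\psi_-$ is subharmonic and vanishes at infinity, the maximum principle finishes the proof. ∎

Introduce
$$
\begin{gathered}
\beta=(m-r)-(n-b^*),\qquad B(m,y)=\tau(m)-ym+P(y),\\
\Gamma=P(1-\psi)-P(\phi-\psi)-P(1)+P(\phi)+\bigl(1-P'(\phi)\bigr)\psi .
\end{gathered}
$$
Young's inequality gives $B\ge0$. As a function of $\psi$, $\Gamma$ vanishes to second order at 0. It is convex, because $P''$ is nondecreasing and $\phi\le1$. Hence $\Gamma\ge0$, and
$$
G_t=D(\beta)+\int_{d<t-3\delta}B(m,\phi-\psi)+\frac12\int_\Lambda\Gamma\ \ge0 .
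$$
Recall that $\phi=-1$ for $d\le-W$. Lemma 3.3 therefore gives
$$
\tau(m)+m+m\psi_+\le C\bigl(B(m,\phi-\psi)+1_{\{d>-W\}}\bigr)\quad\text{on }\{d\le t-1\}.\tag{3.6}
$$

**Proposition 3.4.** *For almost every $X$,*
$$
\begin{aligned}
I(\omega_X)+\int\tau(m)+D(\rho_X+m-b)+Q\ \ge\ &eZ-F_\phi+G_t-\int_{\Pi_t}(1-\psi)m\\
&-C\delta^{1/2}\Sigma-C\delta\Bigl(|Q|+\int m\Bigr).
\end{aligned}\tag{3.7}
$$

*Proof.* We have $w*\Delta\phi=-(\phi+1)$ and $\rho_X+m-r=\nu+\beta$. Also $\phi=1$ on $\operatorname{supp}\rho_X$. Hence
$$
D(\rho_X+m-b)+Q=D(\nu)+\int\psi\beta+D(\beta)-\int\rho_X-\int\phi m+\int\phi b-\tfrac12\|\nabla\phi\|_2^2 .
$$
By (3.5), $-\psi n=\tau(n)-n+P(1-\psi)$ in $\Lambda$. Moreover $b^*=r$ outside $\Lambda$, and $\int(\rho_X+n)=Q^*+|A_{-W}|$. So the left side of (3.7) equals the left side of (3.4) plus
$$
D(\beta)+\int\bigl[\tau(m)-(\phi-\psi)m\bigr]+\int_\Lambda\bigl[P(1-\psi)+(1-r)\psi\bigr]-|A_{-W}|+\int\phi b-\tfrac12\|\nabla\phi\|_2^2 .
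$$

By Lemma 3.3, $P(\phi-\psi)=0$ on $\{d\le-W\}$. The first integral is therefore at least
$$
\int_{d<t-3\delta}B(m,\phi-\psi)-\int_\Lambda P(\phi-\psi)-\int_{\Pi_t}(1-\psi)m .
$$
In $\Lambda$,
$$
P(1-\psi)-P(\phi-\psi)+(1-r)\psi=\tfrac25-P(\phi)+\Gamma-\varsigma\psi .
$$

We claim that $\varsigma\psi\le\frac12\Gamma+C|\varsigma|$. If $\varsigma\le0$ or $\psi\le1$, this follows from Lemma 3.3. In the remaining case $\phi\le\frac35$, so $\Gamma\ge\frac12\psi-\frac25$, while $\varsigma\le2\delta$. This proves the claim.

The terms independent of $X$ add up to
$$
-|A_{-W}|+\int_\Lambda\bigl(\tfrac25-P(\phi)\bigr)+\int\phi b-\tfrac12\|\nabla\phi\|_2^2=-\tfrac35\bigl(|A_{-W}|-Z\bigr)-F_\phi .
$$
Now apply (3.4). By (2.4), $(e-\frac35)(|A_{-W}|-Z)\ge-C\delta W\Sigma$, and $\delta W=3\delta^{1/2}$. ∎

### 3.4. Iteration

The corridor term in (3.7) involves $\psi$ where Lemma 3.3 does not apply. We bound it by the quantity $G$ of a deeper cut. For $j\ge0$ put
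$$
t_j=W+5(j+1),\qquad\mathcal T_j=(t_j+6\delta\mathbb Z)\cap[t_j,t_j+1].
$$
There are at least $1/(6\delta)$ depths $t\in\mathcal T_j$, and their corridors are disjoint. Let $\operatorname{Av}$ denote the average over them.

Perform all the cuts on the same sampled configuration, with independent removal decisions. Fix $t'\in\mathcal T_{j+1}$, and mark the objects of this cut by primes. For $t\in\mathcal T_j$ we have $X\subset X'$ and $m\le m'$.

**Proposition 3.5.**
$$
\operatorname{Av}\mathbb E\int_{\Pi_t}(1-\psi)m\le\frac12\operatorname{Av}\mathbb E\,G_t+C\delta^{1/2}\bigl(\Sigma+\mathbb E\,G_{t'}\bigr).
$$

*Proof.* Let $\pi(x)=x-2\nabla d(x)$. This map lowers $d$ by 2. Put $m_t=m1_{\Pi_t}$, and let $q_t=\pi_*m_t-m_t$ be the change of charge when $m_t$ is transported by $\pi$. By Lemma 3.3, $\psi\circ\pi\ge-C$ on $\Pi_t$. Hence
$$
\int_{\Pi_t}(1-\psi)m\le C\int m_t+\int\psi\,q_t .
$$
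Since $\psi=w*(\rho_X+m-r)-w*\beta$, the Schwarz inequality gives
$$
\int\psi\,q_t\le\int q_t\,w*(\rho_X+m-r)+\tfrac12D(\beta)+2D(q_t).\tag{3.8}
$$

The charge $q_t$ is determined by $X$. Under the expectation we may therefore replace $\rho_X$ by the empirical measure of the electrons not in $X$.

Next, smear the electrons of $X'\setminus X$. This lowers their potential, and leaves it unchanged on $\{d\le t-2\delta\}$, where $\pi_*m_t$ lives. So it can only increase the integral against $q_t$.

Finally, condition on $(X,X')$. Given $X'$, the set $X$ is independent of the electrons not in $X'$. We obtain
$$
\mathbb E\int q_t\,w*(\rho_X+m-r)\le\mathbb E\int q_t\,w*(\rho_{X'}+m'-r)=\mathbb E\int q_t\,(\psi'+w*\beta').\tag{3.9}
$$

It remains to prove three bounds for each configuration. Put $Y=\Sigma+G_{t'}$. On the slab $\{|d-t_j|<4\}$, Lemma 3.3 shows that $\psi'$ is bounded below and that $n'$ and $\Delta\psi'$ are bounded. Also $\beta'=m'-n'$ there.

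First, Harnack's inequality gives $\psi'\circ\pi-\psi'\le C(1+\psi'_+)$ on $\Pi_t$. The corridors are disjoint and $m_t\le m'$, so (3.6) yields
$$
\operatorname{Av}\Bigl(\int m_t+\int\psi'q_t\Bigr)\le C\delta\int_{|d-t_j|<4}m'(1+\psi'_+)\le C\delta Y .\tag{3.10}
$$

Second, let $\zeta$ be a cutoff with bounded gradient, supported in the slab and equal to 1 on all the corridors. Integration along the normal segments shows that
$$
\|\zeta(v\circ\pi-v)\|_{H^1}\le C\|\nabla v\|_2 .
$$
By duality, $D(q_t)\le C\|m_t\|_{H^{-1}}^2$. The $H^{-1}$ inner product has the positive kernel $w_1$, and $\sum_tm_t\le\zeta m'$. Hence
$$
\sum_t\|m_t\|_{H^{-1}}^2\le\|\zeta m'\|_{H^{-1}}^2\le2\|\zeta\beta'\|_{H^{-1}}^2+2\|\zeta n'\|_2^2\le C\bigl(D(\beta')+\Sigma\bigr).
$$
Thus $\operatorname{Av}D(q_t)\le C\delta Y$.

Third, the Schwarz inequality now gives $\operatorname{Av}\int q_t\,(w*\beta')\le C\delta^{1/2}Y$. Insert these three bounds into (3.8) and (3.9). ∎

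Let $\mathcal G_j$ be the average of $\mathbb E\,G_t$ over $t\in\mathcal T_j$.

**Theorem 3.6.** *For every $N$,*
$$
E_N+2|Q|\ge eZ-F_\phi-C\delta^{1/2}\Sigma.\tag{3.11}
$$
*Moreover, suppose that $\alpha N\le3Z$ and $\langle H\rangle\le2Z$, and put $\mathcal R=\langle H\rangle+2|Q|-eZ+F_\phi$. Then*
$$
\mathcal G_0\le4\mathcal R_++C\delta^{1/2}\Sigma.\tag{3.12}
$$

*Proof.* If $\alpha N>3Z$, then (3.11) follows from (3.3). States with $\langle H\rangle>2Z$ satisfy the required bound trivially. So assume $\alpha N\le3Z$ and $\langle H\rangle\le2Z$.

We first need a crude bound. By (3.3), $T(\Psi)\le CL^3$. The Lieb–Thirring inequality $\int\rho_\omega^{5/3}\le CT(\omega)$ and Lemma 1.2(i) give $\mathbb E\int(\rho_X^{5/3}+m^{5/3})\le CL^3$. The Hardy–Littlewood–Sobolev inequality then gives $\mathbb E[D(\rho_X)+D(m)]\le CL^5$. Comparing the minimizer $n$ with 0 gives $\mathbb E[D(\nu)+\int\tau(n)]\le CL^5$.

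In $\Lambda$ we have $P(\phi-\psi)\le P(1-\psi)=\frac23\tau(n)$. The terms of $G_t$ that are linear in $\psi$ are bounded by the Schwarz inequality for $D$. Consequently
$$
0\le\mathbb E\,G_t\le CL^5.\tag{3.13}
$$

For $t\in\mathcal T_j$ and $t'\in\mathcal T_{j+1}$, estimate (3.6) for the deeper cut gives
$$
\int(\tau(m)+m)+\xi(\{|d-t|\le\delta\})\le C\bigl(G_{t'}+(W+j)\Sigma\bigr).
$$
Combine this with Propositions 3.1, 3.4 and 3.5, and average over $t$ and $t'$. We obtain
$$
\mathcal G_j\le2\mathcal R+\varepsilon(1+j)\Sigma+\varepsilon\,\mathcal G_{j+1},\qquad\varepsilon=C\delta^{1/2}\le\tfrac13 .
$$
Iterate this $\ell=\lceil5\log L\rceil$ times. All the depths used are less than $L^{1/2}$, and $\varepsilon^\ell\mathcal G_\ell\le C$ by (3.13). Hence
$$
0\le\mathcal G_0\le2\mathcal R\sum_{j<\ell}\varepsilon^j+C\delta^{1/2}\Sigma .
$$
The sum lies between 1 and 2, so both assertions follow. ∎

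## 4. Surface asymptotics

### 4.1. Estimate from above

**Proposition 4.1.** *If $Q\ge0$, then $E_N\le eZ-F_\phi+C\delta^{1/2}\Sigma$.*

*Proof.* We build a trial state with a fluctuating number of electrons and a small mean deficit. Let $t=W+3$ and
$$
\tilde r=r-\vartheta\,1_{\{W<d<W+1\}},\qquad\vartheta=K\delta^{1/2}L^{-1/2},
$$
where the constant $K$ is chosen below. Take the state of Lemma 1.2(ii) for $\tilde r\,1_{\{d<t+2\delta\}}$, with cutoff $\bar\chi_t$. Glue it to $\omega^L$, with cutoff $\chi_t$. The resulting state has density $\eta*\tilde r$.

By Lemmas 1.1 and 1.2, Theorem 2.4(i) and (2.4), it satisfies
$$
I\le e|A_t|+\int_{d<t}\tau(r)+C\delta W\Sigma\le(e-\tfrac35)Z+\int\tau(r)+C\delta^{1/2}\Sigma .
$$

We have $D(r-b)=\frac12\|\nabla\phi\|_2^2\le C\Sigma$, $D(\tilde r-r)\le C\delta\Sigma$ and $D(\eta*b-b)\le C\delta^3\Sigma$. The triangle inequality for $D^{1/2}$ gives
$$
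D(\eta*\tilde r-b)\le\tfrac12\|\nabla\phi\|_2^2+C\delta^{1/2}\Sigma .
$$
Furthermore, $\tau(r)\le\phi r-P(\phi)+C|\varsigma|$ and $\int\phi r=\int\phi b-\|\nabla\phi\|_2^2$. Hence the trial state has energy at most $eZ-F_\phi+C\delta^{1/2}\Sigma$.

By Theorem 2.4(i) and Lemma 1.1 with $v=1$, its net charge $Q$ has variance at most $C\delta L^3$, with $C$ independent of $K$. The mean of $Q$ is $-\vartheta\,|\{W<d<W+1\}|$. By Chebyshev's inequality we can fix $K$ so that $Q\le0$ with probability at least $\frac12$. Also $\mathbb E|Q|\le CL^{3/2}$.

By (3.11), the quantity $E_N+2|Q|-eZ+F_\phi+C\delta^{1/2}\Sigma$ is nonnegative for all $N$. Its mean over the particle number distribution of the trial state is $O(\delta^{1/2}\Sigma)$. So it is $O(\delta^{1/2}\Sigma)$ for some $N$ with $Q\le0$. Finally, $E_N$ is nonincreasing in $N$, since an extra electron may be placed arbitrarily far away. ∎

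### 4.2. Main theorem

Let $\phi_0:\mathbb R\to(0,1)$ be the Thomas–Fermi potential of a half-space. It is determined by
$$
\tfrac12\phi_0'^{\,2}=\tfrac25\phi_0^{5/2}-(\phi_0-\tfrac35)_+,\qquad\phi_0'>0,\qquad\phi_0(0)=\tfrac35 .
$$

**Theorem 4.2.** *Let $\Omega$ be a bounded open set with $C^\infty$ boundary.*

(i) *There are $\varrho_\Omega$ and $C_\Omega$ such that (1.2) holds for $\varrho\ge\varrho_\Omega$. Here $e(\varrho)=\varrho\mu e$, with $e$ defined in Section 2.1.*

(ii) *Let $\Psi_L$ be states of the neutral samples with energies $E(L)+o(L^2)$. Then, in the units of Section 1.2, for every $R>0$*
$$
\lim_{\varrho\to\infty}\ \limsup_{L\to\infty}\ \frac1\Sigma\int_{|d|<R}\bigl|\eta*\rho_{\Psi_L}-\phi_0(d)^{3/2}\bigr|\,dx=0 .
$$

*Proof.* (i) For the neutral sample $0\le Q<\alpha$. So (1.5) follows from Theorem 3.6, Proposition 4.1 and (3.1). The unit of energy per area is $\varrho\lambda\mu=(\varrho\mu^3/4\pi)^{1/2}$, and $\delta^{1/2}\asymp\varrho^{-1/24}$. This gives (1.2) and (1.3).

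(ii) By (i) and (3.12), $\mathbb E\,G_t\le C\delta^{1/2}\Sigma$ for some $t\in\mathcal T_0$. On $\{|d|<R\}$ we have $m=\eta*\xi$ and $\psi\ge-C$. Also $\phi\to\phi_0$ uniformly there as $\delta\to0$, so $\phi$ stays away from 0 and 1.

Put $u=m-P'(\phi-\psi)$. On this set, convexity gives
$$
\Gamma\ge c_R\min\{\psi^2,|\psi|\},\qquad B(m,\phi-\psi)\ge c_R\min\{u^2,|u|\},
$$
with $c_R>0$. Moreover $|m-P'(\phi)|\le|u|+C|\psi|$. Consequently
$$
\mathbb E\int_{|d|<R}|m-\phi^{3/2}|\le C_R\,\delta^{1/4}\Sigma .
$$
Since $\mathbb E\,m=\eta*\rho_{\Psi_L}$ there, the assertion follows. ∎

**Corollary 4.3.** *For all sufficiently large $\varrho$, the difference $E(L)-e(\varrho)L^3|\Omega|$ is negative and of exact order $L^2$ as $L\to\infty$. For large $L$,*
$$
2E(2^{-1/3}L)<E(L).
$$
*That is, dense jellium lowers its energy by splitting into two similar samples of half the volume.*

*Proof.* We have $\sigma_{\rm TF}<0$, and the error in (1.2) is $o(|\sigma_{\rm TF}|)$ as $\varrho\to\infty$. Splitting preserves the volume and multiplies the area by $2^{1/3}$. ∎

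**Remark 4.4.** (i) At fixed $\varrho$ we do not prove that the quotient in (1.2) converges as $L\to\infty$. We prove that its lower and upper limits are finite, and that both equal $\sigma_{\rm TF}(1+O(\varrho^{-1/24}))$.

(ii) The exponent $\frac1{24}$ is not expected to be optimal. The argument does not reach metallic densities, where [LK] predicts that the surface energy changes sign.

## References

[AS] S. Armstrong, S. Serfaty, *Local laws and rigidity for Coulomb gases at any temperature*, Ann. Probab. 49 (2021), 46–121.

[CMZ] Y. Chen, Y. Ma, Z. Zhao, *The Gell-Mann–Brueckner formula through constant order for Coulomb jellium in the thermodynamic limit*, arXiv:2612.34140.

[CP] L. A. Constantin, J. M. Pitarke, J. F. Dobson, A. García-Lekue, J. P. Perdew, *High-level correlated approach to the jellium surface energy, without uniform-electron-gas input*, arXiv:0710.5564.

[Cs] M. A. Csirik, *Equality of the Jellium and the Uniform Electron Gas energies*, arXiv:2610.20910.

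[GS] G. M. Graf, D. Schenker, *On the molecular limit of Coulomb gases*, Comm. Math. Phys. 174 (1995), 215–227.

[GSo] G. M. Graf, J. P. Solovej, *A correlation estimate with applications to quantum systems with Coulomb interactions*, Rev. Math. Phys. 6 (1994), 977–997.

[Iv] V. Ivrii, *Local trace asymptotics in the self-generated magnetic field*, arXiv preprint, 2011.

[LK] N. D. Lang, W. Kohn, *Theory of metal surfaces: charge density and surface energy*, Phys. Rev. B 1 (1970), 4555–4568.

[Le] M. Lewin, *Geometric methods for nonlinear many-body quantum systems*, J. Funct. Anal. 260 (2011), 3535–3595.

[LLS] M. Lewin, E. H. Lieb, R. Seiringer, *Statistical mechanics of the uniform electron gas*, J. Éc. polytech. Math. 5 (2018), 79–116.

[Li] E. H. Lieb, *Thomas–Fermi and related theories of atoms and molecules*, Rev. Mod. Phys. 53 (1981), 603–641.

[LN] E. H. Lieb, H. Narnhofer, *The thermodynamic limit for jellium*, J. Stat. Phys. 12 (1975), 291–310.

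[OA] OpenAI, *Uniform excess charge for Coulomb molecules and the outer radius of neutral atoms*, preprint, 2026.

[So] J. P. Solovej, *The ionization conjecture in Hartree–Fock theory*, Ann. of Math. 158 (2003), 509–576.
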